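\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eul}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}

\title{Local Computation Algorithms for Hypergraph Coloring\\ -- below logarithmic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study local computation algorithms (LCA) that two-color $k$-uniform hypergraphs with $n$ vertices and maximum edge degree $\Delta$, for fixed $k$.
Dorobisz and Kozik obtained polylogarithmic time per query under the condition $2\eul(\Delta+1)<2^{\alpha k}$ with $\alpha<1/3$.
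In the same model, where memory is kept between queries, we reduce the worst-case time per query to $(\log\log n)^{O(\log^{(j)}n)}$ for every fixed $j$, where $\log^{(j)}$ is the logarithm iterated $j$ times.
Our algorithm works for all $\alpha\le 1$, and even for $\Delta$ of order $2^k\sqrt{k/\ln k}$.
It applies to all bounded instances of the Lov\'asz Local Lemma with constant slack.
On that class, algorithms without memory are known to need $\Omega(\log n)$ probes.
\end{abstract}

\section{Introduction}

Two-coloring of hypergraphs was among the first applications of the Lov\'asz Local Lemma \cite{EL75}, and it has been the standard test case for constructive versions of the lemma.
A coloring of the vertices is \emph{proper} if no edge is monochromatic.
We ask how quickly the color of a single vertex can be reported, if all reported colors have to agree with one proper coloring.

Throughout, the hypergraph is $k$-uniform, it has $n$ vertices, and each of its edges meets at most $\Delta\ge1$ others.
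We treat $k$ and $\Delta$ as constants, so there are $O(n)$ edges.

\subsection{Local Computation Algorithms}

We use the model of Rubinfeld, Tamir, Vardi and Xie \cite{RTVX}.
An algorithm has random access to the input and to random bits, and it receives a sequence of queries.
Each query names a vertex, whose color must be returned before the next query arrives.
A \emph{$(t,s,\delta)$-LCA} spends time at most $t(n)$ on each query and uses memory at most $s(n)$.
With probability at least $1-\delta(n)$, all its answers agree with a proper coloring.
There is no preprocessing.
The memory is initially blank and is kept between queries.
Much of the later literature considers \emph{stateless} algorithms, in which queries share only the random bits.

The name of a vertex already has $\log n$ bits, so sublogarithmic time has to be measured in word operations.
We use a RAM with $O(\log n)$-bit words.
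Our bounds count all computation, not only the probes to the input.

\subsection{Constructive Local Lemma and LCA}

Consider the condition
\begin{equation}\label{eq:alpha}
  2\eul(\Delta+1)<2^{\alpha k}.
\end{equation}
For $\alpha=1$ it is the condition under which the Local Lemma guarantees a proper coloring.
Radhakrishnan and Srinivasan \cite{RS} extended that guarantee to $\Delta$ of order $2^k\sqrt{k/\ln k}$.
Beck \cite{Beck} gave the first polynomial algorithm, for small $\alpha$, and Moser and Tardos \cite{MT} reached $\alpha=1$.

The first LCA for the problem \cite{RTVX} takes polylogarithmic time per query for $\alpha<1/11$.
Its space and time were improved in \cite{ARVX,MRVX}.
Achlioptas, Gouleakis and Iliopoulos \cite{AGI} allow $\alpha$ close to $1/2$, with time $n^{\beta}$ for a constant $\beta<1$.
The closest work to ours is that of Dorobisz and Kozik \cite{DK}.
For $\alpha<1/3$ and large $k$ they give an $(O(\log^2 n),O(n),O(1/n))$-LCA, which keeps memory between queries.

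For general Local Lemma instances of constant degree, Brandt, Grunau and Rozho\v{n} \cite{BGR} determined the probe complexity of stateless algorithms.
It is $\Theta(\log n)$, where the upper bound assumes a polynomially strengthened criterion, which corresponds to small $\alpha$.
Davies-Peck \cite{DP} treats unbounded degrees.
We know of no earlier algorithm that takes time $o(\log n)$ per query for some fixed $\alpha>0$ and all large $k$.

\subsection{Main result}

We show that memory allows one to go far below logarithmic time, in the whole range of the Local Lemma.

\begin{theorem}[main result]\label{thm:main}
Fix integers $j\ge3$, $k\ge3$ and $\Delta\ge1$ such that
\[
  2\eul(\Delta+1)<2^k \qquad\text{or}\qquad \Delta+1\le\tfrac1{20}\,2^k\sqrt{k/\ln k}.
\]
Two-coloring of $k$-uniform hypergraphs with maximum edge degree at most $\Delta$ admits a
\[
  \Bigl((\log\log n)^{O(\log^{(j)}n)},\;O(n),\;O(1/n)\Bigr)\text{-LCA},
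\]
even if the queries are chosen adaptively.
It also admits a deterministic LCA with time $(\log n)^{O(\log^{(j)}n)}$ per query and memory $O(n)$.
\end{theorem}

In comparison with \cite{DK}, the memory and the failure probability are unchanged.
The range grows from $\alpha<1/3$ to $\alpha\le1$ and beyond, and the time drops almost exponentially.
Theorem~\ref{thm:technical} in Appendix~\ref{app:main} gives the same bounds for general Local Lemma instances with constant slack.
By \cite{BGR}, no stateless algorithm can match the randomized bound in that generality.

We do not claim that our time bound is optimal.
Its exponent can be made to grow more slowly than any fixed iterate of the logarithm, but we have not been able to make it constant.
We also have no superconstant lower bound for algorithms with memory.
The hidden constants depend on $k$ and $j$ and are very large.

\subsection{LOCAL distributed algorithms}

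Under a polynomial criterion, the Local Lemma can be solved in $\poly(\log\log n)$ rounds of the LOCAL model.
For constant degree this follows from \cite{FG,RG}, with a correction in \cite{GHMN}.
It was recently extended to all degrees by Flin, Ghaffari, Halld\'orsson, Maus and Nolin \cite{FGHMN}.
A direct simulation of such an algorithm does not give a sublogarithmic LCA.

Our procedures are closer to the sequential model SLOCAL \cite{GKM}.
Ghaffari, Harris and Kuhn \cite{GHK} derandomize LOCAL algorithms in that model by conditional expectations, and we share their idea of combining this with shattering.
Together with the results above, their method leads to $2^{\poly(\log\log\log n)}$ probes per query for small $\alpha$.
However, it evaluates conditional expectations by exhaustive search, which does not give sublogarithmic time.

Replacing an instance by one that satisfies a stronger criterion is a theme of \cite{CP,FG,FGHMN}.
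Those reductions start from a polynomial criterion or from an algorithm that is already fast.
Ours starts from the Local Lemma condition itself.

\section{Main techniques and ideas of the proof}

The algorithm begins like Beck's.
A random phase fixes most variables and leaves components of size $N=O(\log n)$.
Reading such a component would already take logarithmic time.
We therefore have to answer a query after seeing a small part of its component, and keep the unseen part solvable.
A few further random choices cannot bring the probability of an error down to $1/n$, so all later phases are deterministic.

These phases use conditional expectations.
Each small tree of events gets a weight, which is at least $1$ if all its events become dangerous.
Greedy choices keep the total weight small, but weight may travel and accumulate in one place.
We define the weights so that every step loses a fixed fraction of the weight it moves.
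Accumulation is then impossible if the balls of the dependency graph grow slowly.
A \emph{thinning phase} creates this slow growth.
It uses an exponential potential, as in \cite{Rag}, to leave only polylogarithmically many (in $N$) events in each ball of a suitable radius.
This gives the base result of Section~\ref{sec:base}.

The thinning phase loses a factor $\log N$ because its potential has $N$ terms.
In a graph that already grows slowly, we can process events in small batches, each with its own potential, so that every ball meets few batches.
This replaces $\log N$ by a power of $\log\log N$, and the step can be repeated.
The batches come from a weighted form of ball growing, related to sparse partitions \cite{AP}.

Each phase raises the probabilities of events by a factor polynomial in the degree, so the above needs small $\alpha$.
The last ingredient is a constant-time reduction from the whole range.
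In the Moser--Tardos procedure, a repair may travel far along a thin chain of resamplings.
We look for such chains in the table of random values in advance and redraw them, in many stages of increasing length.
A long chain that remains must be accompanied by redrawn chains from every stage, and this makes it very unlikely.
Cutting witness structures at thin places is an idea used in \cite{CGMPT,DP}.

\section{Establishing base result}\label{sec:base}

In this section we obtain time $2^{O((\log\log\log n)^2)}$ under a polynomial criterion.
The lemmas are proved in Appendix~\ref{app:base}.

\subsection{Instances and phases}\label{sec:phases}

An \emph{instance} consists of independent fair bits and of $O(n)$ \emph{events} to be avoided.
Every event is determined by a specified nonempty set of bits, its \emph{scope}, and we say that it \emph{contains} these bits.
Bits outside all scopes are set to $0$ and ignored.
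Two events are adjacent in the \emph{dependency graph} $G$ if their scopes meet.
Distances are measured in $G$, and $B(v,r)$ is the ball of radius $r$ around $v$.

A \emph{$(d,\kappa,p)$-instance} has maximum degree at most $d$, where $d\ge2$, scopes of size at most $\kappa$, and events of probability at most $p$.
Hidden constants may depend on these parameters.
An \emph{access} lists the events containing a given bit, or returns the scope and truth table of a given event.
An access to the input takes constant time.

A \emph{phase} processes every bit once: it either \emph{fixes} the bit or leaves it \emph{free}.
It works on request.
When asked about an unprocessed bit, it processes that bit, possibly along with others, and stores the outcomes.
Before processing a bit, it accesses the events containing it.

The \emph{residual instance} consists of the free bits and the events containing a free bit, conditioned on the fixed values.
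Its dependency graph $G'$ is a subgraph of $G$.
One access to the residual instance needs $O(1)$ requests.
It can therefore serve as the input of another phase, and the running times multiply.
No phase reads the data of later phases.
For the analysis we imagine that, after the last query, all remaining bits are requested, one phase after another.
Each phase has then been run on a single well-defined instance.

\subsection{Dangerous events and weights}

All phases follow the rule of Beck, in the form used by Molloy and Reed \cite{MR}.
Consider a $(d,\kappa,p)$-instance, put $\theta=36d^3p$, and assume $2\theta<1$.
For an event $u$, let $q_u=p$ until the phase fixes a bit of $u$.
From then on, let $q_u$ be the conditional probability of $u$ given the fixed bits.
The event is \emph{dangerous} if $q_u\ge\theta$.
A bit contained in a dangerous event is \emph{blocked}, and it is left free when it is processed.

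A dangerous event stays dangerous.
Fixing a bit at most doubles $q_u$, so $q_u<2\theta$ at all times.
Hence events without free bits are avoided, and the residual instance is a $(d,\kappa,72d^3p)$-instance.

\begin{definition}
A \emph{$\rho$-tree} is a set $T$ of $\rho$ pairwise nonadjacent events that is connected when events at distance at most $3$ are joined.
It \emph{contains} the bits of its events.
Put $\lambda=1+1/(2\kappa)$.
If $T$ contains $\nu$ unprocessed bits, its \emph{weight} is
\[
  w(T)=\lambda^{\nu}\prod_{u\in T}\frac{q_u}{\theta}.
\]
\end{definition}

\begin{definition}
For $b\ge3$ and $h\ge1$, a graph has \emph{growth $(b,h)$} if $|B(v,r)|\le b\,\eul^{r/h}$ for all $v$ and $r$.
\end{definition}

\subsection{LCA realization}

It remains to say what each phase does with a bit $x$ that is not blocked.

\subsubsection{The random phase}

The bit $x$ is fixed at random.
A request takes constant time.

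\begin{lemma}\label{lem:random}
With probability $1-O(1/n)$, every component of $G'$ has $O(\log n)$ events.
This holds for any adaptive order of requests.
\end{lemma}

\subsubsection{The thinning phase}

This phase has an integer parameter $R\ge1$.
Put
\[
  \rho=\lceil (R+2)\log_3 d\rceil,\qquad \sigma=R+3\rho,\qquad \tau=1-1/\lambda .
\]
Some bits will be \emph{marked}.
A $\rho$-tree is \emph{alive} if it contains no marked bit.
The \emph{load} of an event $v$ is
\[
  Y_v=\tfrac12\,\#\{\text{marked bits contained in events of }B(v,R)\}
      +\sum_{T\text{ alive},\;T\cap B(v,R+1)\ne\emptyset}w(T).
\]
The bit $x$ is treated as follows.
\begin{itemize}
\item If the alive trees containing $x$ have total weight at least $1/2$, then $x$ is marked and left free.
\item Otherwise $x$ is fixed to the value that minimizes the potential $\sum_v\exp(\tau Y_v)$, up to an additive error of $1$.
\end{itemize}
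Let $u$ be any event containing $x$.
Since a $\rho$-tree has diameter at most $3\rho-3$, processing $x$ changes $Y_v$ only if $\dist(u,v)\le\sigma$.
Only these terms of the potential are computed.

\begin{lemma}\label{lem:thin}
Suppose that every component of $G$ has at most $N$ events, where $N$ is large enough, and let $1\le h\le\ln N$.
Put $b=(\ln N)^3$ and $R=\lceil h\ln b\rceil$.
Then a request takes time $(\log N)^{O(h)}$, and $G'$ has growth $(b,h)$.
\end{lemma}

\subsubsection{The greedy phase}

Here $G$ has growth $(b,h)$, and we put $\rho=\lceil\ln(b(h+1))\rceil$.
The bit $x$ is fixed to the value that minimizes the total weight of the $\rho$-trees containing it.

\begin{lemma}\label{lem:greedy}
Put $C_0=12/\ln\lambda$, and suppose that $h\ge C_0\ln(b(h+1))$.
Then a request takes time $(bh)^{O(1)}$, and every component of $G'$ has $O(\log(bh))$ events.
\end{lemma}

\subsubsection{The final coloring phase}

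When a bit is still free after the greedy phase, we explore its component in the last residual instance.
We solve that component by exhaustive search and store the solution.
This takes time $(bh)^{O(1)}$.
A solution exists by the Local Lemma, provided the last bound $p'$ on the probabilities satisfies $\eul p'(d+1)\le1$.

The base algorithm runs these phases in the given order, with $N=O(\log n)$ and $h=5C_0\ln\ln N$.
It works for $p\le d^{-34}$ and takes time $(\log N)^{O(\log\log N)}=2^{O((\log\log\log n)^2)}$ per query.

\section{Main result -- algorithm}

\subsection{A general idea}

The exponent in the time of the base algorithm is $O(h)$, and the greedy phase needs $h$ of order $\log b$.
We insert phases that reduce $b$ to a power of $h\ln b$, while $h$ decreases only by a constant factor.
A much smaller initial $h$ is then sufficient.
Separately, we reduce any instance with constant slack to one that satisfies the required polynomial criterion.

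\subsection{Thinning in batches}\label{sec:batches}

Suppose that $G$ has growth $(b,h)$.
Let $R,\rho,\sigma$ be as in the thinning phase, and put $\gamma=\lceil\eul^{2\sigma/h}\rceil$.
Initially every event $u$ is \emph{open} and has \emph{price} $\pi(u)=1$.
The price of a set is the sum of the prices of its elements.
For a set $S$ of open events, let $\Gamma(S)$ be the set of open events within distance $2\sigma$ of $S$.

\begin{definition}
A nonempty set $S$ of open events is \emph{balanced} if every $u\in\Gamma(S)$ can distribute its price among the events of $S\cap B(u,2\sigma)$, so that no $s\in S$ receives more than $2\gamma^2\pi(s)$.
\end{definition}

To serve a request for a bit, we choose an event containing it and repeat the following \emph{round} until that event is closed.
\begin{enumerate}
\item Find a balanced set $S$ near that event, as described in Claim~\ref{cl:find}.
\item Multiply the prices in $\Gamma(S)\setminus S$ by $1+1/(2\gamma^4)$, and close the events of $S$.
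\item Form a \emph{batch} from the events within distance $\sigma$ of $S$ that belong to no earlier batch.
\item Process all unprocessed bits of the batch by the rules of the thinning phase, but with the potential $\sum_v\exp(\tau(Y_v-Y_v^0))$.
Here $Y_v^0$ is the load at the start of the round, and $v$ ranges over the events within distance $\sigma$ of the batch.
\end{enumerate}

\begin{lemma}\label{lem:batch}
There are constants $C_1,C_2\ge1$ with the following property.
Suppose that $G$ has growth $(b,h)$ with $h\ge C_1$.
Put $b'=(h\ln b)^{C_2}$, $h'=h/C_1$ and $R=\lceil h'\ln b'\rceil$.
Then a request takes time $b^{O(1)}(b')^{O(h)}$, and $G'$ has growth $(b',h')$.
\end{lemma}

The proof is in Appendix~\ref{app:batch}.

\subsection{Strengthening the criterion}

An instance has \emph{slack} $\eps\in(0,1]$ if there are numbers $\mu_u\in[\eps,1]$ such that
\begin{equation}\label{eq:slack}
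  \eul^{\eps}\Pr[u]\prod_{u'\in B(u,1)}(1+\mu_{u'})\le\mu_u\qquad\text{for every event }u.
\end{equation}
After the substitution $x_u=\mu_u/(1+\mu_u)$, this is the usual asymmetric condition of the Local Lemma with a spare factor $\eul^{\eps}$.

\begin{proposition}\label{prop:reduce}
Fix $d,\kappa,\eps$ and an integer $c\ge1$.
There are constants $d_*,\kappa_*$ such that every $(d,\kappa,1)$-instance with slack $\eps$ determines a $(d_*,\kappa_*,d_*^{-c})$-instance with the following properties.
\begin{itemize}
\item It has the same number of events, and an access to it takes constant time.
\item Each of its solutions determines a solution of the original instance, any bit of which is computed in constant time from $O(1)$ bits of the former.
\end{itemize}
The truth tables of the new events may depend on the order of accesses, but each is decided at its first access.
The scopes do not depend on that order.
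\end{proposition}

The construction and its proof are in Appendix~\ref{app:reduce}.

\subsection{LCA procedure}\label{sec:procedure}

We encode the hypergraph as an instance with slack (Appendix~\ref{app:hyper}) and apply Proposition~\ref{prop:reduce} with $c=10j+24$.
On the new instance we compose $j+2$ phases: the random phase, the thinning phase, $j-1$ phases of thinning in batches, and the greedy phase.
A query about a vertex is answered as follows.
\begin{enumerate}
\item Determine the $O(1)$ bits of the new instance on which the color of the vertex depends.
\item Pass each of these bits through the phases in order, until some phase fixes it.
If none does, obtain its value from the final coloring phase.
\item Decode the color.
\end{enumerate}
The algorithm declares a failure if it exceeds its time bound or finds an unsolvable component.
The deterministic version omits the random phase.

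\appendix

\section{Analysis of the base algorithm}\label{app:base}

\subsection{Trees and growth}

\begin{claim}\label{cl:weights}
The weights have the following properties.
\begin{enumerate}
\item[(a)] At the start of a phase, the $\rho$-trees through any given event have total weight at most $3^{-\rho}$.
\item[(b)] Suppose that $T$ contains the bit being processed.
If the bit is left free, then $w(T)$ is divided by $\lambda$.
If it is fixed at random, the new weight is at most $2w(T)/\lambda$ and has mean at most $w(T)/\lambda$.
\item[(c)] A tree whose events are all dangerous has weight at least $1$.
\end{enumerate}
\end{claim}

\begin{proof}
Joining events at distance at most $3$ gives a graph of degree at most $D=2d^3$.
In such a graph a vertex lies in at most $(\eul D)^\rho\le(6d^3)^\rho$ connected sets of size $\rho$.
Since $\lambda^\kappa\le2$, each tree has initial weight at most $(2p/\theta)^\rho=(18d^3)^{-\rho}$.
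This gives (a).
For (b), note that exactly one event $u$ of $T$ contains the bit, and that the conditional probability of $u$ never exceeds $q_u$.
Part (c) is immediate.
\end{proof}

The $\rho$-trees through an event can be listed in time $d^{O(\rho)}$, and their weights are rationals with $O(\rho)$ bits.
Call a set of events \emph{linked} if it is connected when events at distance at most $2$ are joined.

\begin{claim}\label{cl:linked}
A linked set $D$ with at least $(d+1)\rho$ events includes a $\rho$-tree.
Consequently, suppose that a phase leaves only blocked bits free and that no $\rho$-tree consists of dangerous events.
Then every component of $G'$ has at most $(d+1)^2\rho$ events.
\end{claim}

\begin{proof}
Grow a tree $T\subseteq D$ from a single event.
While $|T|<\rho$, some event of $D$ is at distance at least $2$ from $T$.
As $D$ is linked, some event of $D$ is at distance $2$ or $3$ from $T$, and we add it.

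For the second part, consider the dangerous events that contain a free bit of a given component.
They form a linked set, so there are fewer than $(d+1)\rho$ of them.
Every event of the component is equal or adjacent to one of them.
\end{proof}

We also use two facts about growth.
If all balls of radius $R=\lceil h\ln b\rceil$ have at most $b$ events, then $|B(v,r)|\le b^{\lceil r/R\rceil}\le b\,\eul^{r/h}$, so the graph has growth $(b,h)$.
In a graph with growth $(b,h)$, every $v$ satisfies
\begin{equation}\label{eq:sum}
  \sum_u \eul^{-2\dist(u,v)/h}\le\sum_{r\ge0}b\,\eul^{-r/h}\le b(h+1).
\end{equation}

\subsection{The random phase}

\begin{proof}[Proof of Lemma~\ref{lem:random}]
Put $\rho=\lceil2\log_3 n\rceil$.
By Claim~\ref{cl:weights}(b), the weight of each $\rho$-tree is a nonnegative supermartingale, whatever the order of requests.
This remains true if truth tables are decided at their first access, since $q_u=p$ until then.
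By (a), (c) and Markov's inequality, the probability that some $\rho$-tree ends up consisting of dangerous events is $O(n)\,3^{-\rho}=O(1/n)$.
Now apply Claim~\ref{cl:linked}.
\end{proof}

\subsection{The thinning phase}

The next two claims hold both for the plain and for the batched version.
Initially every load is at most $|B(v,R+1)|\,3^{-\rho}\le d^{R+2}3^{-\rho}\le1$.

\begin{claim}\label{cl:potential}
Processing one bit increases the potential in use by at most $1$.
\end{claim}

\begin{proof}
Leaving a blocked bit free increases no load.
Marking $x$ adds $1/2$ to $Y_v$ only if $x$ is contained in an event of $B(v,R)$.
In that case all trees containing $x$ meet $B(v,R+1)$, and their death removes at least $1/2$ from $Y_v$.
So marking increases no load either.

Suppose now that $x$ is to be fixed.
Let $a<1/2$ be the contribution to $Y_v$ of the alive trees containing $x$, and let $a'$ be this contribution after a random choice of $x$.
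By Claim~\ref{cl:weights}(b), we have $|a'-a|\le a$ and $\E[a'-a]\le-\tau a$.
Since $\eul^y\le1+y+y^2$ for $|y|\le1$,
\[
  \E\,\eul^{\tau(a'-a)}\le1-\tau^2a+\tau^2a^2\le1 .
\]
Thus no term of the potential increases in expectation, and one of the two values does not increase the sum.
The chosen value is within $1$ of the better one.
\end{proof}

\begin{claim}\label{cl:ball}
Let $v$ be an event of the residual instance, and suppose that at the end $Y_v\le y$.
Then the ball of radius $R$ around $v$ in $G'$ has $O((y+1)\rho)$ events.
\end{claim}

\begin{proof}
Every alive tree has weight below $1$.
This holds initially, and a weight can increase only when it is below $1/2$, in which case it at most doubles.

Let $M$ be the set of events containing a marked bit, and let $D$ be the set of dangerous events outside $M$.
Then $D$ includes no $\rho$-tree.
By Claim~\ref{cl:linked}, its maximal linked subsets have fewer than $(d+1)\rho$ events.
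Moreover, $|M\cap B(v,R)|\le2(d+1)y$.

Consider a path $v=v_0,v_1,\dots,v_r$ in $G'$ with $r\le R$.
Every free bit is contained in an event of $M\cup D$.
So for $i\ge1$ we can choose $u_i\in M\cup D$ containing a free bit shared by $v_{i-1}$ and $v_i$.
Put $u_0=v$.
All $u_i$ lie in $B(v,R)$, and consecutive ones are at distance at most $2$.

Let $i$ be the last index with $u_i\in M\cup\{v\}$.
Either $i=r$, or $u_r$ lies in a maximal linked subset of $D$ that comes within distance $2$ of $u_i$.
There are $O(y+1)$ possibilities for $u_i$.
Hence there are $O((y+1)\rho)$ possibilities for $u_r$, and so also for $v_r\in B(u_r,1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
The phase acts on each component of $G$ separately, so we may restrict the potential to one component.
It starts at no more than $\eul N$, and by Claim~\ref{cl:potential} it never exceeds $(\eul+\kappa)N$.
Hence all loads are $O(\log N)$.
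By Claim~\ref{cl:ball}, the balls of radius $R$ in $G'$ have $O(\rho\log N)=O(h\log N\log\log N)$ events.
This is at most $b$ for large $N$, so $G'$ has growth $(b,h)$.

A request inspects a ball of radius $O(\sigma)$, lists $d^{O(\sigma)}$ trees, and evaluates $d^{O(\sigma)}$ exponentials to $O(\sigma+\log N)$ bits.
Since $\sigma=O(h\log\log N)$, this takes time $(\log N)^{O(h)}$.
\end{proof}

\subsection{The greedy phase}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
A request takes time $d^{O(\rho)}=(bh)^{O(1)}$.
For an event $v$, define
\[
  \Psi_v=\sum_T\eul^{-2\dist(v,T)/h}\,w(T),
\]
where $T$ ranges over all $\rho$-trees.
Charge each tree to its event nearest to $v$.
By Claim~\ref{cl:weights}(a) and \eqref{eq:sum}, initially $\Psi_v\le3^{-\rho}b(h+1)<1$.

When a bit is processed, the total weight of the trees containing it drops by a factor of at least $\lambda$, by Claim~\ref{cl:weights}(b).
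The distances of these trees from $v$ differ by at most $3\rho$.
So their coefficients in $\Psi_v$ differ by a factor of at most $\eul^{6\rho/h}\le\eul^{12/C_0}=\lambda$.
Therefore $\Psi_v$ never increases.

A tree of dangerous events through $v$ would give $\Psi_v\ge1$.
So there is no such tree, and Claim~\ref{cl:linked} applies.
\end{proof}

\section{Proof of the main result}\label{app:main}

We prove the following more general statement and derive Theorem~\ref{thm:main} from it in Appendix~\ref{app:hyper}.

\begin{theorem}[main result -- technical statement]\label{thm:technical}
Fix $d,\kappa,\eps$ and $j\ge1$, and consider $(d,\kappa,1)$-instances with slack $\eps$ and $O(n)$ events.
There is an LCA that reports bits of a solution in time $(\log\log n)^{O(\log^{(j+2)}n)}$ per query, with failure probability $O(1/n)$, for adaptively chosen queries.
There is also a deterministic LCA with time $(\log n)^{O(\log^{(j+1)}n)}$ per query.
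Both use $O(n)$ words of memory.
\end{theorem}

\subsection{Analysis of the batches}\label{app:batch}

We use the notation of Section~\ref{sec:batches}.

\begin{claim}\label{cl:price}
The price of an open event is always at most $b(h+1)$.
Every ball of radius $\sigma$ meets $O(\gamma^4\log(bh))$ batches.
\end{claim}

\begin{proof}
Fix $v$, and put $f(u)=\eul^{-2\dist(u,v)/h}$.
If $\dist(u,s)\le2\sigma$, then $f(u)\le\gamma^2f(s)$.
So every balanced set $S$ satisfies
\[
  \sum_{u\in\Gamma(S)}f(u)\pi(u)\le2\gamma^4\sum_{s\in S}f(s)\pi(s).
\]
Consider the sum of $f(u)\pi(u)$ over all open events.
By this inequality, raising the prices in a round adds no more to the sum than closing $S$ removes.
Initially the sum is at most $b(h+1)$, by \eqref{eq:sum}.
Hence $\pi(v)\le b(h+1)$ as long as $v$ is open.

Once $v$ is closed, all of $B(v,\sigma)$ belongs to batches already formed.
Before that, a new batch can meet $B(v,\sigma)$ only if $v\in\Gamma(S)$.
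Such a round either closes $v$ or multiplies its price by $1+1/(2\gamma^4)$.
The bound on the price limits the number of these rounds as claimed.
\end{proof}

\begin{claim}\label{cl:find}
For every open event $v$, a balanced set $S$ can be found in time $\poly(b,h,\gamma)$.
All events within distance $2\sigma$ of $S$ lie in a ball around $v$ that has at most $b^3(h+1)\gamma^2$ events.
\end{claim}

\begin{proof}
Let $S_i$ be the set of open events in $B(v,2\sigma i)$.
Then $\Gamma(S_i)\subseteq S_{i+1}$ and $\pi(S_0)\ge1$.
By the growth bound and Claim~\ref{cl:price}, $\pi(S_i)\le b^2(h+1)\gamma^i$.
So there is a least $i$ with $\pi(S_{i+1})\le2\gamma^2\pi(S_i)$, and it satisfies $(2\gamma)^i\le b^2(h+1)$.
The ball $B(v,2\sigma(i+1))$ has at most $b\gamma^{i+1}\le b^3(h+1)\gamma^2$ events.

Start with $S=S_i$, which satisfies
\begin{equation}\label{eq:ratio}
  \pi(\Gamma(S))\le2\gamma^2\pi(S).
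\end{equation}
A maximum flow computation tests whether $S$ is balanced.
If it is not, a minimum cut gives a set $U\subseteq\Gamma(S)$ with $\pi(U)>2\gamma^2\pi(S')$, where $S'\ne\emptyset$ consists of the events of $S$ within distance $2\sigma$ of $U$.
We have $\Gamma(S\setminus S')\subseteq\Gamma(S)\setminus U$.
Thus $S\setminus S'$ satisfies \eqref{eq:ratio} with strict inequality, and in particular it is nonempty.
Replace $S$ by this smaller set and repeat.
By Claim~\ref{cl:price}, all prices are rationals with $\poly(b,h,\gamma)$ bits, so the total time is as stated.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:batch}]
There is a constant $C\ge1$, depending only on $d$, such that $\sigma\le CR\le2Ch'\ln b'$.
Put $C_1=32C$.
Then $\gamma\le2(b')^{1/8}$.

By Claim~\ref{cl:find}, the potential of a round has $\poly(b,h,\gamma)$ terms, each initially equal to $1$.
The round processes $\poly(b,h,\gamma)$ bits.
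By Claim~\ref{cl:potential}, it therefore raises any load by $O(\log(bh\gamma))$.
It changes $Y_v$ only if its batch meets $B(v,\sigma)$.
By Claim~\ref{cl:price}, all final loads are $O(\gamma^4\log(bh)\log(bh\gamma))$.

Claim~\ref{cl:ball} now bounds the size of a ball of radius $R$ in $G'$ by
\[
  O\bigl(\gamma^4\log(bh)\log(bh\gamma)\,\rho\bigr)=O\bigl((b')^{1/2}(h\ln b)^3(\ln b')^2\bigr).
\]
The hidden constant does not depend on $C_2$.
Since $b'=(h\ln b)^{C_2}$ and $h\ln b\ge32$, the bound is at most $b'$ if $C_2$ is large enough.
So $G'$ has growth $(b',h')$.

Each round closes an event in a ball of size $\poly(b,h,\gamma)$ around the event chosen for the request.
Hence a request needs $\poly(b,h,\gamma)$ rounds.
Each round takes time $\poly(b,h,\gamma)\,d^{O(\sigma)}$, and $d^{O(\sigma)}=(b')^{O(h)}$.
\end{proof}

\subsection{Correctness and running time}

\begin{proof}[Proof of Theorem~\ref{thm:technical}]
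We run the algorithm of Section~\ref{sec:procedure}.
After Proposition~\ref{prop:reduce}, write $d,\kappa$ for the new parameters, so that $p=d^{-10j-24}$.
Each of the at most $j+2$ phases multiplies the bound on the probabilities by $72d^3\le d^{10}$.
The last bound is thus at most $d^{-4}\le1/(\eul(d+1))$.
So the assumption $2\theta<1$ holds in every phase, and the last residual instance has a solution.
Events that drop out in earlier phases are avoided, and stored values never change.
Therefore all answers agree with one solution.

Let $N$ bound the sizes of the components in the input of the thinning phase.
By Lemma~\ref{lem:random}, we can take $N=O(\log n)$ with probability $1-O(1/n)$.
In the deterministic version we take $N=O(n)$.
We may assume that $N$ exceeds any given constant.
For a constant $A$ chosen below, put
\[
  h_1=A\ln^{(j+1)}N,\qquad b_1=(\ln N)^3,\qquad
  h_{i+1}=h_i/C_1,\qquad b_{i+1}=(h_i\ln b_i)^{C_2}\quad(1\le i<j).
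\]
By Lemmas~\ref{lem:thin} and~\ref{lem:batch}, the input of the greedy phase has growth $(b_j,h_j)$.

For large $N$ we have $h_1+1\le\ln^{(j)}N$, and induction gives $b_i\le(\ln^{(i)}N)^{3C_2}$ for all $i\le j$.
Hence
\[
  \ln(b_j(h_j+1))\le(3C_2+1)\ln^{(j+1)}N .
\]
With $A=C_0C_1^{j-1}(3C_2+1)$, the assumption of Lemma~\ref{lem:greedy} is satisfied.

Every phase, including the exhaustive search, takes time $(\log N)^{O(h_1)}$ per request, counting each access as one operation.
The number of phases is constant, so the product of their times is also $(\log N)^{O(\log^{(j+1)}N)}$.
Substituting the two values of $N$ gives the two time bounds.

Between queries we store $O(1)$ words per bit and per event: values, marks, flags, the number of increases of each price, and the auxiliary colors of Appendix~\ref{app:reduce}.
Weights and loads are recomputed when they are needed.
\end{proof}

\subsection{Hypergraph coloring}\label{app:hyper}

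\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to encode the problem as an instance with constant slack.

Suppose first that $2\eul(\Delta+1)<2^k$.
Use one bit per vertex, and for each edge the event that it is monochromatic.
With $\mu_u=1/\Delta$ we have
\[
  \Pr[u]\prod_{u'\in B(u,1)}(1+\mu_{u'})\le2^{1-k}(1+1/\Delta)^{\Delta+1}\le2^{1-k}\eul(\Delta+1)\,\mu_u .
\]
The factor $2^{1-k}\eul(\Delta+1)$ is a constant below $1$, so \eqref{eq:slack} holds for some constant $\eps>0$.

For the second range we use a discrete form of the coloring rule of Cherkashin and Kozik \cite{CK}.
Choose a dyadic rational $q\in[\frac{\ln k}{2k},\frac{\ln k}{k}]$ and a large power of two $M$.
Using $O(1)$ bits, give each vertex a label.
The labels $0$ and $M+1$ have probability $(1-q)/2$ each, and the \emph{middle} labels $1,\dots,M$ have probability $q/M$ each.
A vertex is red if its label is $M+1$, or if it has a middle label that is the maximum label of some edge containing it.
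All other vertices are blue.

In a blue edge all labels are $0$.
In a red edge $f$, either all labels are $M+1$, or the minimum label is a middle label and equals the maximum label of an edge $g$ meeting $f$.
So it suffices to avoid two kinds of events.
\begin{itemize}
\item For an edge: its labels are all $0$ or all $M+1$.
The probability is at most $p_1=2^{1-k}/\sqrt k$.
\item For an ordered pair $(g,f)$ of intersecting, possibly equal, edges: the maximum on $g$ equals the minimum on $f$ and is a middle label.
If $|f\cap g|=1$, the probability is at most $q\bigl(\frac{1+q/M}{2}\bigr)^{2k-2}$.
Otherwise it is at most $q^2/M$.
For large $M$, both bounds are at most $p_2=8\cdot4^{-k}\ln k/k$.
\end{itemize}
A given edge meets the edges of at most $\Delta+1$ events of the first kind and of at most $2(\Delta+1)^2$ events of the second kind.
Every event involves at most two edges.
So the bounds $p_1,p_2$, summed over any ball $B(u,1)$, give at most
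\[
  2(\Delta+1)p_1+4(\Delta+1)^2p_2\le\frac{1}{5\sqrt{\ln k}}+\frac{32}{400}<\frac13 .
\]
Let $\mu_u$ be $2p_1$ or $2p_2$, according to the kind of $u$.
The product in \eqref{eq:slack} is then at most $\eul^{2/3}<2$, so the instance has constant slack.
The color of a vertex depends on $O(1)$ labels.
\end{proof}

\section{Proof of Proposition~\ref{prop:reduce}}\label{app:reduce}

We fix the constants
\[
  K=\lceil20c\,\eps^{-1}\ln d\rceil,\qquad z=48K,\qquad J=36K,\qquad \ell_{i+1}=24(z+2)K\ell_i\quad(1\le i\le J).
\]
The constant $\ell_1$ is chosen in Claim~\ref{cl:pieces}.
Two further constants $r$ and $H$ are chosen in Appendix~\ref{app:new}, with $H\ge r\ge30\ell_{J+1}$.

\subsection{Witness structures}

As in \cite{MT}, a \emph{table} assigns to every bit a column of independent fair entries, numbered from $0$.
A \emph{run} is a finite sequence of \emph{steps}, each labeled by an event.
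Some steps may be declared \emph{exempt}.
Two steps are \emph{neighbors} if the scopes of their labels meet.
For every bit in its scope, a step \emph{reads} the entry whose number equals the number of earlier steps with this bit in their scope.
The run \emph{holds} in the table if the label of every nonexempt step occurs on the entries that the step reads.

Different steps read different entries.
So the probability that a run holds is the product of the probabilities of the labels of its nonexempt steps.
We identify runs that differ by exchanging consecutive steps that are not neighbors, since such an exchange does not affect what is read.

A step is an \emph{ancestor} of $s$ if $s$ can be reached from it by zero or more moves to a later neighbor.
A run is a \emph{pyramid} if all its steps are ancestors of the last one, its \emph{top}.
The ancestors of any step form a pyramid, in which they read the same entries as in the whole run.
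The following bound is standard, see \cite{MT,KS}.

\begin{claim}\label{cl:pyramids}
Consider any finite system of events.
Suppose that nonnegative numbers $a_u,\mu_u$ satisfy $a_u\prod_{u'\in B(u,1)}(1+\mu_{u'})\le\mu_u$ for all $u$.
Give a pyramid the value $\prod a_u$, where $u$ ranges over the labels of its steps, with repetitions.
Then the pyramids with top labeled $v$, counted without regard to exemptions, have total value at most $\mu_v$.
\end{claim}

\begin{proof}
Let $I_t$ be the set of labels of the steps whose longest sequence of moves to the top has length $t$.
No two of these steps are neighbors, and the sets $I_0=\{v\},I_1,I_2,\dots$ determine the pyramid.
Writing $I^+=\bigcup_{u\in I}B(u,1)$, we have $I_{t+1}\subseteq I_t^+$.

Define $F_0(I)=1$ and $F_{t+1}(I)=\sum_{I'\subseteq I^+}F_t(I')\prod_{u\in I'}a_u$.
We claim that $F_t(I)\le\prod_{u\in I^+}(1+\mu_u)$.
Indeed, by induction the term of $I'$ in the sum is at most $\prod_{u\in I'}\mu_u$.
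The required total is at most $a_v\sup_tF_t(\{v\})\le\mu_v$.
\end{proof}

\begin{definition}
A \emph{piece} is a nonempty run that is connected under the neighbor relation, has at most $z$ exempt steps, and in which every nonexempt step has a later neighbor.
We write $|P|$ for the number of steps of a piece $P$, and $\Pr[P]$ for the probability that it holds.
\end{definition}

\begin{claim}\label{cl:pieces}
There is a constant $\ell_1=\ell_1(d,\eps,z)$ such that for every event $v$,
\[
  \sum_{P}\Pr[P]\,\eul^{\eps|P|/2}\le\frac{\eps}{4(d+1)},
\]
where $P$ ranges over the pieces with at least $\ell_1$ steps that have a step labeled $v$.
\end{claim}

\begin{proof}
Put $p_u=\eul^{-\eps}\mu_u/\prod_{u'\in B(u,1)}(1+\mu_{u'})$.
Then $p_u\ge\Pr[u]$ by \eqref{eq:slack}, and $p_u\ge p_0:=\eps\eul^{-\eps}2^{-d-1}$.
In this proof, the value of a pyramid is the product of the numbers $p_u$ over its steps.
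By Claim~\ref{cl:pyramids} with $a_u=\eul^\eps p_u$, the pyramids with $m$ steps and top labeled $v$ have total value at most $\eul^{-\eps m}$.

We next allow $v$ to occur anywhere in the pyramid.
Fix a multiset of $m$ labels, in which $u$ has multiplicity $n_u$ and $n_v\ge1$.
Form the neighbor graph on $m$ distinguishable steps with these labels.
Each run with these labels corresponds to $\prod_u n_u!$ acyclic orientations of this graph, and pyramids correspond to orientations with a single sink.
By a theorem of Greene and Zaslavsky \cite{GZ}, the number of acyclic orientations of a graph whose only sink is a given vertex does not depend on that vertex.
So a fraction $n_v/m\ge1/m$ of these pyramids have their top labeled $v$.
Consequently, the pyramids with $m$ steps that contain the label $v$ have total value at most $m\,\eul^{-\eps m}$.

Now consider a piece with $m$ steps.
Each step is an ancestor of an exempt step, and we assign it to the first such exempt step.
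This writes the piece as a concatenation of $s\le z$ pyramids whose tops are exactly the exempt steps.
The probability that the piece holds is at most $p_0^{-s}$ times the product of their values.

By connectivity, we can list these pyramids so that the first contains $v$ and each later one contains a label equal or adjacent to a label of an earlier one.
For each pyramid in the list, there are at most $m$ choices of its size, $(d+1)m$ choices of that label, and $z$ choices of its position in the concatenation.
So the pieces with $m$ steps that contain $v$ have total probability at most
\[
  \sum_{s=1}^{z}\bigl((d+1)zm^3/p_0\bigr)^s\,\eul^{-\eps m}.
\]
After multiplication by $\eul^{\eps m/2}$ this is summable over $m$, and we choose $\ell_1$ to make the tail small enough.
\end{proof}

\subsection{Redrawing pieces}\label{app:redraw}

From now on, columns have $H$ entries, and we consider only pieces with between $\ell_1$ and $H$ steps.
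A piece \emph{uses} the columns of all bits in the scopes of its steps.
Two pieces \emph{touch} if they use a common column.
To \emph{redraw} a piece is to replace the columns it uses by fresh independent ones.

Color the events with a constant number of colors, so that events within distance $2\ell_{J+1}+1$ get different colors.
The algorithm does this greedily, choosing and storing the color of an event when it is first needed.
Everything below holds for every such coloring.
\emph{Anchor} each piece at its label with the smallest identifier.

We modify a random table in $J$ stages.
Stage $i$ concerns the pieces with between $\ell_i$ and $\ell_{i+1}$ steps, and it goes through the colors in order.
Each event of the current color examines the pieces anchored at it, in a fixed order, and redraws each one that holds when examined.
Pieces with different anchors of the same color do not touch, so these events do not interfere with one another.
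Every piece is examined once, which gives the following property.
\begin{quote}
$(*)$\quad If a piece concerned in stage $i$ holds at the end of that stage, then it touches a piece redrawn in that stage.
\end{quote}
Each column is replaced only a constant number of times.
The final columns of the bits of an event depend only on the random columns and colors within some constant distance $r_0$ of it.
The constant $r_0$ does not depend on $r$ or $H$.

Pieces are themselves events, whose independent variables are the columns.
So the notions of run and pyramid apply to them as well, with the successive fresh columns in the role of table entries.
Suppose that a piece $P^*$ holds in the final table.
The sequence of all redrawn pieces, followed by $P^*$, is then a run of pieces that holds, with no exempt steps.
The pyramid of ancestors of $P^*$ in this run is the \emph{witness} of $P^*$.
Its \emph{mass} is the total number of steps in its pieces.

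\begin{claim}\label{cl:mass}
For every event $v$ and every $M$, the probability that some piece containing the label $v$ holds in the final table and has a witness of mass at least $M$ is at most $\eul^{-\eps M/4}$.
\end{claim}

\begin{proof}
Put $a_P=\Pr[P]\,\eul^{\eps|P|/4}$ and $\mu_P=\Pr[P]\,\eul^{\eps|P|/2}$.
A piece touching $P$ contains one of at most $(d+1)|P|$ labels.
By Claim~\ref{cl:pieces}, the product of $1+\mu_Q$ over all pieces $Q$ touching $P$ is at most $\eul^{\eps|P|/4}$.
So Claim~\ref{cl:pyramids} applies to the system of pieces.

A fixed pyramid of pieces holds with probability $\prod\Pr[P]$.
If its mass is at least $M$, this is at most $\eul^{-\eps M/4}\prod a_P$.
Summing over all pyramids whose top piece contains $v$ gives at most $\eul^{-\eps M/4}\sum_{P\ni v}\mu_P\le\eul^{-\eps M/4}$.
\end{proof}

\subsection{Long pieces have heavy witnesses}

\begin{lemma}\label{lem:heavy}
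Let $P^*$ be a piece that holds in the final table.
Suppose that it contains the label $v$ and a label at distance $r$ from $v$.
Then its witness has mass at least $Kr$.
\end{lemma}

\begin{proof}
Suppose that the mass is less than $Kr$.
We show that, for every $i\le J$, the pieces of the witness redrawn in stage $i$ have at least $r/36$ steps in total.
Since $J=36K$, this is a contradiction.

The \emph{level} of a step is the distance of its label from $v$.
The levels of neighbors differ by at most $1$, so every piece occupies an interval of levels.
Fix $i$.
Call a piece of the witness \emph{late} if it is $P^*$ or was redrawn after stage $i$.
Late pieces have at least $\ell_{i+1}$ steps, so there are fewer than $Kr/\ell_{i+1}$ of them.

Among the levels $0,\dots,r-1$, choose $\lfloor r/(5\ell_i)\rfloor\ge r/(6\ell_i)$ disjoint \emph{windows}, each consisting of $5\ell_i$ consecutive levels.
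A window is \emph{regular} if
\begin{enumerate}
\item[(a)] the pieces of the witness have at most $24K\ell_i$ steps in it, and
\item[(b)] it contains no exempt step of a late piece, and neither the lowest nor the highest level of a late piece.
\end{enumerate}
Condition (a) fails for at most $r/(24\ell_i)$ windows.
Condition (b) fails for at most $(z+2)Kr/\ell_{i+1}=r/(24\ell_i)$ windows.
So at least $r/(12\ell_i)$ windows are regular.

We claim that every regular window meets a piece of the witness from stage $i$.
Split the window into five equal parts.
By (a), there are a level $y$ in the second part and a level $y'$ in the fourth part that carry at most $24K$ steps each.
Let $P$ be the earliest late piece that meets the window.
It exists because $P^*$ meets the window.
By (b), $P$ crosses the whole window.

Restrict $P$ to its steps with levels in $[y,y']$.
Let $Q$ be a connected component of this run that reaches both levels $y$ and $y'$, and declare its steps on these two levels exempt.
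There are at most $48K=z$ such steps.
Every other step of $Q$ is nonexempt in $P$, by (b), and all its neighbors in $P$ belong to $Q$.
It therefore has a later neighbor in $Q$, and it reads the same entries in $Q$ as in $P$.
Thus $Q$ is a piece with between $\ell_i$ and $24K\ell_i\le\ell_{i+1}$ steps.
It holds at the moment when $P$ is redrawn, or in the final table if $P=P^*$.

Any piece that is redrawn before $P$ and touches $Q$ also touches $P$, so it belongs to the witness.
It also has a step with level in $[y-1,y'+1]$, so it meets the window.
By the choice of $P$, no such piece is redrawn after stage $i$.
Hence $Q$ already held at the end of stage $i$.
By $(*)$, it touches a piece redrawn in stage $i$, and this proves the claim.

Finally, a piece from stage $i$ with $m\ge\ell_i$ steps meets at most $m/(5\ell_i)+2\le3m/\ell_i$ windows.
So the pieces of the witness from stage $i$ have at least $\frac{\ell_i}{3}\cdot\frac{r}{12\ell_i}=\frac{r}{36}$ steps in total.
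\end{proof}

\subsection{The new instance}\label{app:new}

Choose an integer $r\ge\max(r_0,30\ell_{J+1})$, and put $L=Kr$ and $H=(d+1)L$.
Call a pyramid of original events \emph{large} if it has at least $L$ steps, or has a label at distance at least $r$ from the label of its top.

The bits of the new instance are the entries of all columns that the stages may need.
For each original event $v$ there is a new event $E_v$.
It says that the final table satisfies the following: some large pyramid holds whose top is labeled $v$ and is its only exempt step, which has at most $H$ steps, and whose labels all lie in $B(v,r)$.

The scope of $E_v$ consists of the entries that belong to bits of events in $B(v,2r)$.
It has constant size and does not depend on the coloring.
The truth table is computed in constant time from the instance and the colors in a ball of constant radius.
The new dependency graph has degree at most $d^{4r+2}\le d_*:=d^{5r}$.

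A pyramid as in the definition of $E_v$ is a piece with at least $r$ steps.
Its witness has mass at least $Kr$.
This is clear if the pyramid itself has at least $L$ steps, and otherwise it follows from Lemma~\ref{lem:heavy}.
By Claim~\ref{cl:mass},
\[
  \Pr[E_v]\le\eul^{-\eps Kr/4}\le d^{-5cr}=d_*^{-c}.
\]

It remains to decode a solution.
Suppose that no $E_v$ occurs.
We run the Moser--Tardos procedure on the final table, in $L$ sweeps through the colors.
Each bit starts at entry $0$ of its column.
When the turn of an event comes and it occurs on the current entries, its bits advance by one entry, and we record a step with this label.
The recorded run holds in the table.

No recorded step has a large pyramid of ancestors.
Otherwise, consider the first one that does, and let $v$ be its label.
Each of its other ancestors is an ancestor of the last earlier step labeled $u$, for some $u\in B(v,1)$.
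The pyramids of these at most $d+1$ steps are not large.
So our pyramid has at most $(d+1)(L-1)+1\le H$ steps, and all its labels lie in $B(v,r)$.
Then $E_v$ occurs, a contradiction.
In particular, every bit advances fewer than $L$ times, so the columns are long enough.

A step in sweep $s\ge2$ has an earlier neighbor in sweep $s-1$ or $s$.
Indeed, at the previous turn of its label, either a step was recorded, or the event did not occur and one of its bits has advanced since.
By induction, a step in sweep $s$ has at least $s$ ancestors.
Hence no step is recorded in sweep $L$, and the current entries then avoid all original events.

Events of one color are nonadjacent, and the numbers of colors and sweeps are constant.
So the final value of a bit is determined by the colors and new bits within constant distance, and it can be computed in constant time.
This completes the proof of Proposition~\ref{prop:reduce}. \qed

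\end{document}
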